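# Ambiguous Contracts beyond Max-Min

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman, Peretz and Samuelson showed that, against a max-min agent with $n$ actions, optimal ambiguous contracts consist of single-outcome payment functions and can earn $n-1$ times as much as classic contracts. We remove the max-min hypothesis from both results. Single-outcome payment functions suffice for every uncertainty-averse agent with non-atomic priors. Among distribution-based attitudes, they suffice exactly when the agent dislikes mean-preserving spreads. For every monotone attitude, the ambiguity gap with $n$ actions and an outside option is exactly $\max\{1,n-\kappa\}$, where $\kappa+1$ is the least number of bets on which the agent displays an Ellsberg paradox. The gap is therefore $n-1$ under any degree of ambiguity aversion, and $\max\{1,n-\lfloor 1/\alpha\rfloor\}$ for an agent who puts weight $\alpha$ on the worst case and $1-\alpha$ on the best.

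## 1 Introduction

A bonus plan that rewards "outstanding work" admits many readings. One employee will assume the least favorable reading, another will shade his estimate slightly, and a third will hope for the best.

Dütting, Feldman, Peretz and Samuelson (2024), henceforth DFPS, showed how a principal should exploit the first employee. We ask what she can do with the others.

### 1.1 The Model

A principal (she) pays an agent (he) according to which of $m$ outcomes results from his hidden choice among $n$ actions. Payments are non-negative. An ambiguous contract lists several payment functions, all equally costly under the recommended action. Any other action is then a bet on which function applies.

In DFPS the agent values this bet at its worst case. We allow any monotone certainty equivalent $V$. As in the main results of DFPS, the agent chooses a pure action.

### 1.2 Our Contribution

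The main structure theorem of DFPS (their Theorem 1) says that $\min\{m,n-1\}$ single-outcome payment (SOP) functions suffice against a max-min agent. Section 3 proves the same statement for every ambiguity-averse smooth agent. With $m$ functions, it holds for every uncertainty-averse agent with non-atomic priors, and there the bound $n-1$ fails. We also prove a converse, which identifies the distribution-based attitudes for which SOP functions suffice.

Section 4 concerns the ambiguity gap, the largest factor by which ambiguity can raise the principal's utility when rewards are non-negative. DFPS found it to be $n-1$ under max-min. We attach an index $\kappa$ to each attitude and prove that the principal can gain if and only if $\min\{n,m\}\ge\kappa+2$. The gap is then exactly $n-\kappa$. The boundary case $m=\kappa+2$ needs a further condition, which the standard models satisfy and which cannot be dropped.

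These formulas treat participation as an explicit constraint. DFPS instead make one of the $n$ actions a status-quo action. For translation-invariant attitudes, this lowers the gap by at most one. We find its exact value, for large $n$, for all multiple-prior agents and for all Hurwicz agents with $1/\alpha$ not an integer. Some cases of the status-quo model, including $\alpha=1/2,1/3,\dots$, are determined only to within one.

### 1.3 Implications

Neither the form of optimal ambiguous contracts nor their worst-case power depends on extreme pessimism. Slight smooth ambiguity aversion gives the same structure theorem and the same gap.

Simplicity and profitability do require different things. A Hurwicz agent with $0<\alpha<1$ can be exploited by a factor that grows like $n$, even if he is mostly an optimist. Yet SOP contracts are not always optimal against him.

### 1.4 Related Literature

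DFPS build on the ambiguous mechanisms of Di Tillio, Kos and Messner (2017), who also discuss preferences other than max-min in screening. Dütting, Feldman and Rashti (2025) keep the max-min agent and limit the number of payment functions. Our gap arguments adapt the telescoping bounds and geometric sequences of actions used by Dütting, Roughgarden and Talgam-Cohen (2019) and by DFPS.

Other attitudes have been studied in neighboring problems. Ederer, Holden and Meyer (2018) use opaque incentives to keep a risk-averse agent from gaming. Cheng, Klibanoff, Mukerji and Renou (2024) study persuasion of a smooth receiver, and we follow them in letting the designer condition on an external source of ambiguity. Odahara (2026) meets a threshold of the form $\alpha>1/n$ when balancing budgets with ambiguous payments.

The hedging argument behind our index is due to Raiffa (1961). The splitting step in Theorem 1 is the purification technique of Dvoretzky, Wald and Wolfowitz (1951).

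## 2 The Model

### 2.1 The Principal-Agent Model

**Definition 1 (Instance).** An instance has $n\ge2$ actions and $m\ge2$ outcomes. Action $i$ has cost $c_i\ge0$ and outcome distribution $p_i$. Outcome $j$ has reward $r_j\ge0$. The agent has reservation utility $\bar u\in\mathbb R$.

A payment function is a vector $t\in\mathbb R_+^m$. It is *SOP* if it has at most one positive entry. We write $u_i(t)=p_i\cdot t-c_i$ for the agent's utility and $W_i=u_i(r)$ for welfare.

A *status-quo instance* has $\bar u=0$ and a costless action that leads surely to an outcome with zero reward.

### 2.2 Ambiguity Attitudes

Let $\Omega$ be a measurable space of states, which determine how the contract is read. A *bet* is a measurable function $Y:\Omega\to\mathbb R$ with finitely many values.

**Definition 2 (Attitude).** An attitude is a real function $V$ on bets such that $V(x)=x$ for constants $x$, and $V(Y)\le V(Z)$ whenever $Y\le Z$.

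The following are standard examples. Here $\mu$ is a non-atomic probability measure on $\Omega$.

- *Multiple priors* (Gilboa and Schmeidler, 1989): $V(Y)=\min_{\nu\in\mathcal P}E_\nu Y$.
- *Smooth* (Klibanoff, Marinacci and Mukerji, 2005): $V(Y)=\phi^{-1}(E_\mu\phi(Y))$, with $\phi:\mathbb R\to\mathbb R$ continuous and strictly increasing.
- *Hurwicz*: $V(Y)=\alpha\min Y+(1-\alpha)\max Y$, over the values that have positive $\mu$-probability.

The max-min agent of DFPS is the case $\alpha=1$. He is also the multiple-prior agent for whom $\mathcal P$ consists of all priors absolutely continuous with respect to $\mu$.

An attitude is *distribution-based* if $V(Y)$ depends only on the law of $Y$ under a non-atomic $\mu$. It then respects first-order stochastic dominance, because two ordered laws can be realized by pointwise ordered bets. Such an attitude is *spread-averse* if $V(Z)\le V(X)$ whenever $Z$ is a mean-preserving spread of $X$.

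An attitude is *translation invariant* if $V(Y+x)=V(Y)+x$ for constants $x$.

### 2.3 Classic and Ambiguous Contracts

**Definition 3 (Ambiguous contract).** An ambiguous contract $\langle\tau,i\rangle$ consists of an action $i$ and a measurable map $\tau:\Omega\to\mathbb R_+^m$ with finitely many values. It must be *consistent*: $u_i(\tau(\omega))$ equals a constant $U$, called the *rent*. It is *incentive compatible* (IC) if $U\ge\bar u$ and
$$V(u_\ell(\tau))\le U\quad\text{for all }\ell\ne i.$$

The principal's utility is $W_i-U$. The contract is *classic* if $\tau$ is constant, and *SOP* if all values of $\tau$ are SOP.

The principal may also offer no contract and earn zero. We write $\mathrm{OPT}$ and $\mathrm{OPT}_V$ for the suprema of her utility with classic and with ambiguous IC contracts.

### 2.4 Instances with Prescribed Utilities

The following lemma lets us specify an instance through the utilities of the deviations from action $n$. Its proof is in Appendix A.

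**Lemma 1.** *Let $K\subset\mathbb R^{n-1}$ be the convex hull of $v^1,\dots,v^d$. Let $v^0\in K$, $U\in\mathbb R$ and $G,\eta>0$. There is an instance with $n$ actions, $d+1$ outcomes and $\bar u=U$ such that:*

*(a) There are exactly $d+1$ SOP functions $s^1,\dots,s^{d+1}$ with $u_n=U$. For $\ell<n$, they satisfy $u_\ell(s^j)=U+v^j_\ell$ for $j\le d$, and $u_\ell(s^{d+1})\ge u_\ell(s^1)$.*

*(b) $W_n=U+G$, and $W_\ell\le U+v^0_\ell+\eta$ for $\ell<n$.*

*(c) Suppose $2\le h\le n$ and some probability vector $\pi$ on $[h-1]$ has $\sum_\ell\pi_\ell v_\ell\ge z$ for all $v\in K$. Then every IC classic contract for action $h$ has rent at least $U+z-\eta$.*

By taking convex combinations in (a), each $v\in K$ yields a payment function $t(v)$ with $u_n=U$ and $u_\ell=U+v_\ell$ for $\ell<n$.

## 3 Optimal Ambiguous Contracts

### 3.1 The Structure of Optimal Ambiguous Contracts

Call $V$ *uncertainty averse with non-atomic priors* if
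$$V(Y)=\min_{\nu\in\mathcal P}H(E_\nu Y,\nu)$$
for some function $H$ and some set $\mathcal P$ of non-atomic probability measures. This is the form of the general representation of Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio (2011). It includes multiple-prior and variational preferences with such priors.

**Theorem 1 (SOP contracts suffice).** *Let $V$ be uncertainty averse with non-atomic priors, or distribution-based and spread-averse. For every IC ambiguous contract $\langle\tau,i\rangle$, there is an IC SOP contract $\langle\tau',i\rangle$ with the same expected payment and at most $m$ payment functions. If $V$ is max-min, or smooth with concave $\phi$, then $\min\{m,n-1\}$ functions suffice.*

*Proof.* Let $T$ be the expected payment and $U$ the rent. If $T=0$, the zero payment function works by monotonicity. Otherwise, for each $j$ with $p_{ij}>0$, let $s^j$ pay $T/p_{ij}$ on outcome $j$ alone, and set $\lambda_j(\omega)=p_{ij}\tau_j(\omega)/T$. By consistency, $\lambda(\omega)$ is a probability vector. Also $\tau\ge\sum_j\lambda_js^j$. Hence, for $\ell\ne i$, the bets
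$$X_\ell=\sum_j\lambda_j\,u_\ell(s^j)$$
satisfy $V(X_\ell)\le U$.

In the uncertainty-averse case, let $\nu_\ell$ attain the minimum defining $V(X_\ell)$. In the spread-averse case, let $\nu_\ell=\mu$.

Lyapunov's theorem states that a finite-dimensional non-atomic vector measure has convex range. So each event $A$ on which $\tau$ takes a given value can be split into events $A_j$ with
$$\nu_\ell(A_j)=\lambda_j(A)\,\nu_\ell(A)\quad\text{for all }\ell\ne i,$$
where $\lambda_j(A)$ is the value of $\lambda_j$ on $A$. Set $\tau'=s^j$ on each $A_j$, and let $Z_\ell=u_\ell(\tau')$.

Under $\nu_\ell$, the conditional expectation of $Z_\ell$ given $\tau$ is $X_\ell$. In the spread-averse case this gives $V(Z_\ell)\le V(X_\ell)$. In the uncertainty-averse case,
$$V(Z_\ell)\le H(E_{\nu_\ell}Z_\ell,\nu_\ell)=H(E_{\nu_\ell}X_\ell,\nu_\ell)=V(X_\ell).$$
Thus $\langle\tau',i\rangle$ is IC.

For the last claim, let $w_j=\mu(\tau'=s^j)$. Put $\psi_\ell(x)=\phi(x)-\phi(U)$ in the smooth case, and $\psi_\ell(x)=\mu(Z_\ell\le U)-\mathbf 1\{x\le U\}$ in the max-min case. Then
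$$\sum_jw_j\,\psi_\ell(u_\ell(s^j))\le0\quad\text{for all }\ell\ne i.$$
Conversely, any probability vector satisfying these inequalities defines an IC SOP contract. Minimizing the largest left-hand side is a matrix game in which the opponent has $n-1$ pure strategies. A basic optimal solution uses at most $n-1$ of the functions $s^j$. ∎

The same proof extends the result of DFPS on monotone contracts. One decomposes each monotone payment function into step functions in place of SOP functions.

**Example 1 (Three actions can require $m-1$ SOP functions).** Let $\Omega=[0,1]$, and let $V$ have two priors $\nu_1,\nu_2$, with densities $2(1-\omega)$ and $2\omega$. For $d\ge2$, put $a_j=(j-\frac12)/d$ and $U=\frac16+\frac1{12d^2}$. Apply Lemma 1 with $n=3$ and $v^j=(a_j^2-U,\,(1-a_j)^2-U)$.

In an IC SOP contract for action 3 with rent $U$, we may replace $s^{d+1}$ by $s^1$. The two deviations then yield bets $a^2$ and $(1-a)^2$, where $a(\omega)\in\{a_1,\dots,a_d\}$. These bets sum to at least $\frac12>2U$, so they must be deterred by different priors. After reflecting $\omega$ if necessary,
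$$2U\ge E_{\nu_1}a^2+E_{\nu_2}(1-a)^2=\tfrac13+2\int_0^1(a(\omega)-\omega)^2\,d\omega.$$
This holds only if $a(\omega)$ is the nearest $a_j$ to $\omega$ almost everywhere. By symmetry, that rule makes both expectations equal to $U$, so it is IC. It uses $d=m-1$ functions. ∎

### 3.2 The Necessity of Spread Aversion

**Theorem 2 (Characterization).** *Let $V$ be distribution-based, with $V(Y+\epsilon)\to V(Y)$ as $\epsilon\downarrow0$ for each bet $Y$. SOP contracts are without loss in every instance if and only if $V$ is spread-averse. If it is not, some instance has an optimal ambiguous contract whose utility no IC SOP contract attains.*

Thus SOP contracts suffice for a smooth agent exactly when $\phi$ is concave, and for a Hurwicz agent exactly when $\alpha=1$.

We use the following theorem of Strassen (1965). For finitely supported laws, write $P\succeq Q$ if $\int(a-x)^+dP\le\int(a-x)^+dQ$ for all $a$. If $P\succeq Q$, then there is a pair $(X',Z')$ with marginals $P,Q$ and $E[Z'\mid X']\le X'$.

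*Proof of Theorem 2.* Theorem 1 gives sufficiency. For the converse, let $Z$ be a mean-preserving spread of $X$ with $V(X)<V(Z)$. Choose $\epsilon>0$ with $U:=V(X+2\epsilon)<V(Z)$. We ignore values of probability zero.

We first discretize $X$. Let $x_k$ be the infimum of the quantile function of $X+\epsilon$ on $(\frac{k-1}N,\frac kN]$. The corresponding rounding $\hat X$ is uniform on $x_1\le\dots\le x_N$ and satisfies $\min X+\epsilon\le\hat X\le X+\epsilon$. Take $N$ so large that
$$E(X+\epsilon-\hat X)\le\epsilon\,\mu(X=\min X).$$
For $a\le\min X+\epsilon$, we have $E(a-\hat X)^+=0$. For larger $a$,
$$E(a-\hat X)^+\le E(a-X-\epsilon)^++\epsilon\,\mu(X=\min X)\le E(a-X)^+.$$
Hence $\hat X\succeq X\succeq Z$.

Next we build the instance. Fix an integer $M\ge(\max Z-\min Z)/\epsilon$. Let $\mathcal D$ be the finite set of $N\times M$ matrices $g$ with entries in the support of $Z$ whose row averages, in some order, are at most $x_1+\epsilon,\dots,x_N+\epsilon$. It contains the constant matrix $\min Z$.

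Apply Lemma 1 with one deviation for each $g\in\mathcal D$, and with vectors $v^{(k,j)}$ given by $v^{(k,j)}_g=g_{kj}-U$. Take any $v^0\in K$, $\eta=1$ and $G>1+\max_g|v^0_g|$. The principal earns at most $G$. She earns $G$ exactly when she implements action $n$ with rent $U$.

An ambiguous contract achieves this. Split $\Omega$ into $N$ equally likely events, and pay $\frac1M\sum_js^{(k,j)}$ on the $k$th. Each deviation yields a bet stochastically dominated by $X+2\epsilon$, so the contract is IC.

Now suppose an IC SOP contract achieves it. By Lemma 1(a), we may assume it uses only the functions $s^{(k,j)}$, with probabilities $w_{kj}$. The set $\mathcal D$ is invariant under permuting rows and permuting entries within a row. So we may assume that $w_k=\sum_jw_{kj}$ is non-decreasing in $k$, and that $w_{kj}$ is non-decreasing in $j$.

The law with mass $w_k$ on $x_k$ stochastically dominates $\hat X$, and hence is $\succeq Z$. By Strassen's theorem, there are laws $F_k$ on the support of $Z$, with means at most $x_k$, such that $\sum_kw_kF_k$ is the law of $Z$. (If $w_k=0$, let $F_k$ be concentrated on $\min Z$.)

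Set $g_{kj}=F_k^{-1}(j/M)$. Row $k$ has average at most $x_k+(\max Z-\min Z)/M$, so $g\in\mathcal D$. Row $k$ stochastically dominates $F_k$ under uniform weights, and therefore under any non-decreasing weights. So deviation $g$ yields a bet that stochastically dominates $Z$. Its value exceeds $U$, a contradiction. ∎

## 4 The Ambiguity Gap

**Definition 4 (Ambiguity gap).** $\rho_V(n,m)$ is the least $\rho$ such that $\mathrm{OPT}_V\le\rho\cdot\mathrm{OPT}$ in all instances with $n$ actions and $m$ outcomes.

### 4.1 The Tight Gap for Every Attitude

In Ellsberg's two-color experiment, a subject prefers a sure amount to a bet on either color, although half of each bet would pay more in every state. We count how many bets are needed to produce this pattern.

**Definition 5 (Ellsberg family).** Bets $Y_1,\dots,Y_k$ form an Ellsberg family at level $U$, with weights given by a probability vector $\sigma$, if
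$$V(Y_\ell)\le U\ \text{ for all }\ell,\qquad\sum_\ell\sigma_\ell Y_\ell(\omega)>U\ \text{ for all }\omega.$$
Define $\kappa=\kappa(V)$ so that $\kappa+1$ is the least size of an Ellsberg family, with $\kappa=\infty$ if there is none. Call $V$ *flexible* if it has Ellsberg families of size $\kappa+1$ with $\sigma_1$ arbitrarily close to $1$.

Monotonicity gives $\kappa\ge1$. In a family of least size, all weights are positive.

**Theorem 3 (Ambiguity gap).** *Let $V$ be any attitude.*

1. *If $\min\{n,m\}\le\kappa+1$, then $\rho_V(n,m)=1$.*
2. *Otherwise $2\le\rho_V(n,m)\le n-\kappa$. Moreover, $\rho_V(n,m)=n-\kappa$ if $m\ge\kappa+3$ or $V$ is flexible.*

Following Ghirardato and Marinacci (2002), call $V$ *ambiguity averse* if $V\le E_\nu$ for some finitely additive prior $\nu$. Call it *ambiguity loving* if $V\ge E_\nu$ for some such $\nu$.

**Corollary 1.**

1. *If $V$ is ambiguity averse and is not an expectation, then $\rho_V(n,m)=n-1$ for $m\ge3$, and $\rho_V(n,2)=1$.*
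2. *If $V$ is Hurwicz with $\alpha\in(0,1]$, then $\rho_V(n,m)=n-\lfloor1/\alpha\rfloor$ when $\min\{n,m\}\ge\lfloor1/\alpha\rfloor+2$, and $\rho_V(n,m)=1$ otherwise.*
3. *If $V$ is translation invariant, then the principal never gains from ambiguity if and only if $V$ is ambiguity loving.*

*Proof.* (1) Let $V\le E_\nu$, and take $Y$ with $U:=V(Y)<E_\nu Y$. The bet $Y'=U+\epsilon(E_\nu Y-Y)$ has $V(Y')\le U$, while
$$(Y'-U)+\epsilon(Y-U)=\epsilon(E_\nu Y-U)>0.$$
So $\kappa=1$, and letting $\epsilon\downarrow0$ shows flexibility.

(2) If $k\alpha>1$, split $\Omega$ into $k$ non-null events $A_\ell$. Each bet $1-\mathbf 1_{A_\ell}$ has value $1-\alpha$, while their average is $1-1/k>1-\alpha$.

If $k\alpha\le1$, take any $k$ bets and a finite partition on whose cells they are constant. For each $\ell$, pick a non-null cell on which $Y_\ell=\min Y_\ell$. The average of $Y_\ell$ over the $k$ chosen cells is at most
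$$\tfrac1k\min Y_\ell+(1-\tfrac1k)\max Y_\ell\le V(Y_\ell).$$
So the bets are not an Ellsberg family, and $\kappa=\lfloor1/\alpha\rfloor$.

For flexibility, replace $Y_\ell$ by $U+x(Y_\ell-U)$ for $\ell\ge2$, with $x$ large. Divide these bets' weights by $x$ and renormalize.

(3) By Theorem 3, the principal never gains exactly when $\kappa=\infty$. If $V\ge E_\nu$, taking expectations rules out Ellsberg families.

Conversely, suppose $\kappa=\infty$. Then the convex hull of $\{Y:V(Y)\le0\}$ misses the cone of strictly positive bets, which is open in the supremum norm. Separation gives a finitely additive prior $\nu$ with $E_\nu Y\le0$ whenever $V(Y)\le0$. Apply this to $Y-V(Y)$. ∎

### 4.2 The Upper Bound

Number the actions so that $W_1\le\dots\le W_n$, and let
$$\underline u=\max\{\bar u,-c_1,\dots,-c_n\}.$$
Since payments are non-negative, every IC ambiguous contract has rent at least $\underline u$.

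The next lemma shows that when classic contracts earn little, a small mixture of lower-welfare actions is responsible.

**Lemma 2.** *Let $0\le h<i\le n$, and suppose $z:=W_{h+1}-\mathrm{OPT}>\underline u$. Then $h\ge1$, and there are $S>1$ and a probability vector $\pi$ on $[h]$, with at most $m-1$ positive entries, such that:*

*(a) $\sum_\ell\pi_\ell\,(u_\ell(t)-u_i(t))\ge(z-u_i(t))/S$ for all $t\ge0$.*

*(b) $z\le\sum_\ell\pi_\ell W_\ell$, and $S(W_i-W_h)\le W_i-z$.*

*Proof.* Consider the linear program
$$z^*=\min\{u_i(t):t\ge0,\ u_\ell(t)\le u_i(t)\text{ for all }\ell\le h\}.$$
It is bounded below, and $t=r$ is feasible.

We claim that $z^*\ge z$. Let $z'=\max\{z^*,\underline u\}$, and add a non-negative constant to an optimal $t$ so that $u_i(t)=z'$. The continuous function $f(x)=\max_{\ell>h}u_\ell(xt)$ has $f(0)\le z'\le f(1)$. Choose $x\in[0,1]$ with $f(x)=z'$.

Actions $\ell\le h$ have $u_\ell(xt)\le u_\ell(t)\le z'$. So $xt$ implements some action above $h$ with rent $z'$, and $\mathrm{OPT}\ge W_{h+1}-z'$. Thus $z'\ge z>\underline u$, which proves the claim.

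By duality, there is $\lambda\ge0$ with
$$\sum_{\ell\le h}\lambda_\ell(p_i-p_\ell)\le p_i,\qquad\sum_{\ell\le h}\lambda_\ell(c_i-c_\ell)=z^*+c_i.$$
In a basic optimal solution, the vectors $p_i-p_\ell$ with $\lambda_\ell>0$ are linearly independent. Their coordinates sum to zero, so there are at most $m-1$ of them. For all $t\ge0$, the two displayed relations give
$$u_i(t)+\sum_\ell\lambda_\ell\,(u_\ell(t)-u_i(t))\ge z.\tag{1}$$

Let $S=\sum_\ell\lambda_\ell$. If $S\le1$, the left side of (1) at $t=0$ is a convex combination of numbers $-c_\ell\le\underline u<z$, which is impossible. So $S>1$ and $h\ge1$, and $\pi=\lambda/S$ satisfies (a).

At $t=r$, inequality (1) reads $S(W_i-\sum_\ell\pi_\ell W_\ell)\le W_i-z$. Since $\sum_\ell\pi_\ell W_\ell\le W_h\le W_i$, both parts of (b) follow. ∎

*Proof of the upper bounds in Theorem 3.* Let $\langle\tau,i\rangle$ be IC with rent $U$, and let $0\le h<i$. Suppose $W_{h+1}-\mathrm{OPT}>U$. Lemma 2(a), applied at each $t=\tau(\omega)$, shows that the bets $u_\ell(\tau)$ with $\pi_\ell>0$ form an Ellsberg family at level $U$. Together with (b), this gives the following alternative for each $h$:

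- either $W_{h+1}\le U+\mathrm{OPT}$;
- or $\min\{h,m-1\}\ge\kappa+1$ and $W_{h+1}\le W_h+\mathrm{OPT}$.

If $\min\{n,m\}\le\kappa+1$, the first case holds at $h=i-1$, so $W_i-U\le\mathrm{OPT}$. Otherwise, induction on $h$ gives
$$W_{h+1}\le U+\max\{1,h+1-\kappa\}\cdot\mathrm{OPT}.\tag{2}$$
Hence $W_i-U\le(n-\kappa)\,\mathrm{OPT}$. ∎

### 4.3 The Lower Bound

The construction uses $\kappa+1$ actions to carry an Ellsberg family. Each further action adds one unit of welfare. Classic contracts must concede almost all of this added welfare as rent, while an ambiguous contract concedes none.

*Proof of the lower bounds in Theorem 3.* Clearly $\rho_V\ge1$. Let $n,m\ge\kappa+2$ and fix $\epsilon\in(0,1)$. Take an Ellsberg family $Y_1,\dots,Y_{\kappa+1}$ at level $U$ with weights $\sigma$. Put
$$y(\omega)=(Y_\ell(\omega)-U)_\ell,\qquad\delta=\min_\omega\sigma\cdot y(\omega)>0,\qquad\theta=\epsilon\delta/n.$$

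We choose points $\hat y(\omega)\le y(\omega)$ and a simplex $Q\subset\{x\in\mathbb R^{\kappa+1}:\sigma\cdot x\ge\theta\}$ that contains these points and $\theta\mathbf 1$. We also choose a vector $a\ge0$ whose coordinate sum $|a|$ is at most $\epsilon$.

*Case 1: $m\ge\kappa+3$.* Let $\hat y=y$ and $a=\epsilon\sigma$. Let $Q$ be a large simplex in the half-space, with $\kappa+2$ vertices and one facet on the boundary.

*Case 2: $m=\kappa+2$ and $V$ is flexible.* Choose the family so that $a=(0,\sigma_2,\dots,\sigma_{\kappa+1})/\sigma_1$ has $|a|\le\epsilon$. Obtain $\hat y$ by lowering the first coordinate of $y$ until $\sigma\cdot\hat y=\theta$. Let $Q$ be a large simplex with $\kappa+1$ vertices in the hyperplane $\sigma\cdot x=\theta$.

Define an affine map $\Phi:Q\to\mathbb R^{n-1}$ by
$$\Phi(x)_h=\begin{cases}x_h,&h\le\kappa+1,\\(h-\kappa)\theta-a\cdot x,&\kappa+2\le h<n.\end{cases}$$
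Apply Lemma 1 to the images of the vertices of $Q$, with $v^0=\Phi(\theta\mathbf 1)$, $G=(n-\kappa)\theta$ and $\eta=\epsilon\theta$. The instance has at most $m$ outcomes. Add outcomes of probability zero if needed.

Consider the contract $\tau(\omega)=t(\Phi(\hat y(\omega)))$ for action $n$. Each action $h\le\kappa+1$ yields a bet at most $Y_h$. Each action $\kappa+2\le h<n$ yields at most $U+\epsilon\delta-a\cdot y$. In Case 1 this is at most $U$. In Case 2 it is at most $Y_1$, because $y_1+a\cdot y=\sigma\cdot y/\sigma_1\ge\delta$. So the contract is IC, and
$$\mathrm{OPT}_V\ge(n-\kappa)\theta.$$

A classic contract for $h\le\kappa+1$ earns at most $W_h-U\le\theta+\eta$. For $h\ge\kappa+2$, we have $W_h-U\le(h-\kappa)\theta+\eta$, and we apply Lemma 1(c):

- For $h=\kappa+2$, use $\pi=\sigma$ and $z=\theta$.
- For $h>\kappa+2$, put weights $a/(1+|a|)$ on the first $\kappa+1$ actions and weight $1/(1+|a|)$ on action $h-1$. This gives $z=(h-\kappa-1)\theta/(1+|a|)$.

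In both cases the principal earns at most
$$(h-\kappa)\theta-(1-\epsilon)(h-\kappa-1)\theta+2\eta\le\theta\,(1+(n+2)\epsilon).$$
Letting $\epsilon\downarrow0$ gives $\rho_V(n,m)\ge n-\kappa$.

When $n=\kappa+2$, the vector $a$ is never used, so Case 2 does not need flexibility. Hence $\rho_V(\kappa+2,\kappa+2)\ge2$ for every $V$. Duplicating actions and adding null outcomes extends this bound to larger $n$ and $m$. ∎

**Example 2 (Flexibility cannot be dropped).** Let $\Omega$ have two states, and let
$$V(Y)=\min_g\max_\omega\,(Y(\omega)-g(\omega)),\qquad g\in\{(0,0),(2,-1),(-1,2)\}.$$
Then $V(Y)\le U$ exactly when $Y\le U+g$ for some $g$. So $\kappa=1$, and both weights in any Ellsberg pair are below $2/3$.

Take $n=4$, $m=3$ and an IC contract for action $i$ with rent $U$. If $i\le3$, it earns at most $2\,\mathrm{OPT}$ by (2). If $i=4$ and it earns more than $\mathrm{OPT}$, then Lemma 2 with $h=3$ produces an Ellsberg pair. By (2),
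$$W_4-\mathrm{OPT}\le\tfrac23W_3+\tfrac13W_2\le U+\tfrac53\mathrm{OPT}.$$
Hence $\rho_V(4,3)\le8/3<n-\kappa$. ∎

### 4.4 The Gap with a Status-Quo Action

Let $\rho^0_V(n)$ be the gap over status-quo instances with $n$ actions and any number of outcomes. Call a set of priors *comparable* if, for some constant $D$, we have $\nu(A)\le D\,\nu'(A)$ for all events $A$ and all priors $\nu,\nu'$ in the set.

**Theorem 4 (Status-quo instances).**

1. *If $V$ is translation invariant, then $n-1-\kappa\le\rho^0_V(n)\le\max\{1,n-\kappa\}$.*
2. *We have $\rho^0_V(n)=n-1$ if $V$ has multiple priors that are not comparable, or if $V$ is smooth with $\phi$ concave and $\phi(x)/x\to0$ as $x\to\infty$.*
3. *For all sufficiently large $n$, we have $\rho^0_V(n)=n-2$ if $V$ has two or more distinct priors and they are comparable, and $\rho^0_V(n)=n-\lceil1/\alpha\rceil$ if $V$ is Hurwicz with $\alpha>0$ and $1/\alpha$ not an integer.*

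The proof is in Appendix B. Part 2 includes the max-min agent of DFPS. It also includes $\phi(x)=-e^{-\epsilon x}$ for every $\epsilon>0$.

## A Proof of Lemma 1

Let $B$ bound $|U|$, $G$ and all $|v^j_\ell|$. Put $\Lambda=\max\{4,B,2B/\eta\}$, $b_\ell=\Lambda^\ell$ and $v^j_n=0$. Define
$$c_\ell=b_\ell-U,\qquad p_{\ell j}=\frac{b_\ell+v^j_\ell}{2d\,b_n}\quad(j\le d).$$
The remaining probability goes to outcome $d+1$. Costs are non-negative. Since $0\le b_\ell+v^j_\ell\le b_n$, we have $p_{\ell,d+1}\ge\frac12$, with equality for $\ell=n$.

(a) The condition $u_n=U$ means an expected payment of $b_n$. So $s^j$ pays $2d\,b_n$ on outcome $j\le d$, giving $u_\ell(s^j)=U+v^j_\ell$. The function $s^{d+1}$ pays $2b_n$ on outcome $d+1$. For $\ell<n$, this gives $u_\ell(s^{d+1})\ge U+b_n-b_\ell\ge U+B$.

(b) Define the rewards by $r=(1+G/b_n)\,t(v^0)$. Then $W_n=U+G$. For $\ell<n$,
$$W_\ell-U-v^0_\ell=G\,(b_\ell+v^0_\ell)/b_n\le2B/\Lambda\le\eta.$$

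(c) If $z\le\eta$, the claim follows from participation. Otherwise, let $\beta=\sum_\ell\pi_\ell b_\ell$ and $\gamma=(\beta+z-\eta)/b_h$. Since $z\le B$, we have $0<\gamma\le2/\Lambda$.

We claim that $\sum_\ell\pi_\ell p_\ell\ge\gamma p_h$ coordinatewise. For outcomes $j\le d$, this follows from
$$\gamma\,(b_h+v^j_h)\le\beta+z-\eta+\gamma B\le\beta+z\le\sum_\ell\pi_\ell\,(b_\ell+v^j_\ell).$$
For outcome $d+1$, it follows from $\gamma\le\frac12$.

If $t$ implements $h$, participation gives $p_h\cdot t\ge b_h$. Therefore
$$u_h(t)\ge\sum_\ell\pi_\ell u_\ell(t)\ge\gamma b_h-\beta+U=U+z-\eta.\qquad∎$$

## B Proof of Theorem 4

### B.1 Part 1

The upper bound follows from Theorem 3. The lower bound is trivial unless $n-1\ge\kappa+2$.

In that case, translate an Ellsberg family to level $0$ and use the construction of Section 4.3 with $n-1$ actions. Add a status-quo action leading to a new outcome that no other action produces. The ambiguous contract remains IC when it pays zero on that outcome, and $\mathrm{OPT}$ does not increase. ∎

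### B.2 Part 2

Both kinds of attitude have the following property: for every $\eta>0$, there are a prior $\nu$ with $V\le E_\nu$ and a bet $Y\ge0$ with $V(Y)<\eta E_\nu Y$.

- For priors that are not comparable, take $Y=\mathbf 1_A$, where $\nu'(A)<\eta\,\nu(A)$.
- In the smooth case, take $\nu=\mu$ and $Y=x\mathbf 1_A$, where $\mu(A)=\frac{\phi(1)-\phi(0)}{\phi(x)-\phi(0)}$. Then $V(Y)=1$, and $E_\mu Y\to\infty$ as $x\to\infty$.

The upper bound follows from Theorem 3, and the case $n=2$ is immediate. For $n\ge3$, we modify the three-outcome instance of DFPS. Fix $\gamma\in(0,\frac12]$. Choose $Y$ and $\nu$ so that $U:=V(Y)\le\gamma\theta$, where $\theta:=\gamma^{n+1}E_\nu Y/n>0$.

The outcomes are the status quo, failure and success, with rewards $0$, $0$ and $R$. Action 1 is the status-quo action. Action $h\ge2$ succeeds with probability $q_h=\gamma^{n-h}/2$ and costs $q_hR-(h-1)\theta$, so that $W_h=(h-1)\theta$. Action $n$ produces the status-quo outcome with probability $\gamma$. All remaining probability goes to failure. Take $R$ so large that costs are non-negative and $c_n\ge\gamma Y$ in every state.

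Let $\tau$ pay $Y$ on the status quo, $0$ on failure, and $2(c_n+U-\gamma Y)$ on success. Action $n$ has rent $U\ge0$, and action 1 has value $V(Y)=U$. For $2\le h<n$,
$$E_\nu u_h(\tau)=W_h-\gamma^{n-h}(W_n-U+\gamma E_\nu Y)\le n\theta-\gamma^{n+1}E_\nu Y=0.$$
So $\langle\tau,n\rangle$ is IC, and $\mathrm{OPT}_V\ge(n-1-\gamma)\theta$.

Classic contracts for actions 1 and 2 earn at most $\theta$. For $h\ge3$, we have $(1-\gamma)p_{h-1}+\gamma p_1\ge(1-\gamma)\gamma\,p_h$ coordinatewise. If $t$ implements $h$, then $p_h\cdot t\ge c_h$, and so
$$u_h(t)\ge(1-\gamma)(\gamma c_h-c_{h-1})=(1-\gamma)(W_{h-1}-\gamma W_h)\ge W_{h-1}-2n\gamma\theta.$$
Thus $\mathrm{OPT}\le\theta(1+2n\gamma)$. Let $\gamma\downarrow0$. ∎

### B.3 Part 3

By the proof of Corollary 1, $\kappa=1$ for comparable priors and $\kappa=\lfloor1/\alpha\rfloor$ for the Hurwicz agent. By Part 1, it remains to show that $\rho_V^0(n)\le n-1-\kappa$ for large $n$. Write $x^\pm=\max\{\pm x,0\}$.

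**Lemma 3.** *For each of these attitudes, there are a constant $C$ and a function $s\ge0$ on bets, with $s(y)\le\max_\omega y(\omega)^-$, for which the following holds. If $V(y_\ell)\le0$ for all $\ell$, $\pi$ is a probability vector, $\sum_\ell\pi_\ell y_\ell\ge d$ in every state, and $A$ is a set of at most $\kappa$ indices, then*
$$d^++\sum_{\ell\in A}\pi_\ell s(y_\ell)\le C\Big(d^-+\sum_{\ell\notin A}\pi_\ell s(y_\ell)\Big).\tag{3}$$

*Proof.* For comparable priors, fix one prior $\nu$ and let $s(y)=E_\nu y^-$. Then $V(y)\le0$ implies $E_\nu y^+\le D^2s(y)$. For any index $a$, take expectations in the pointwise inequalities
$$d^+\le\sum_\ell\pi_\ell y_\ell^+,\qquad\pi_ay_a^-\le d^-+\sum_{\ell\ne a}\pi_\ell y_\ell^+.$$
Combining the results gives (3) with $C=(1+D^2)^2$.

For the Hurwicz agent, let $s(y)=(\min y)^-$. Then $V(y)\le0$ implies $\min y=-s(y)$ and $\max y\le\frac\alpha{1-\alpha}s(y)$. For each $\ell\in A$, pick a non-null cell on which $y_\ell$ is minimal, and average over these cells. (If $A$ is empty, use any non-null cell.) This gives
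$$d+\frac{1-\kappa\alpha}{\kappa(1-\alpha)}\sum_{\ell\in A}\pi_\ell s(y_\ell)\le\frac\alpha{1-\alpha}\sum_{\ell\notin A}\pi_\ell s(y_\ell).$$
Since $\kappa\alpha<1$, inequality (3) follows. ∎

*Proof of Part 3.* Suppose that, along a sequence $n\to\infty$, there are status-quo instances and IC contracts $\langle\tau,i\rangle$ with rent $U$ such that
$$W_i-U>(n-1-\kappa)\,\mathrm{OPT}.$$
Theorem 3 forces $\mathrm{OPT}>0$. Both attitudes are positively homogeneous, so we may rescale to $\mathrm{OPT}=1$. Sort the actions by welfare and put
$$y_h=u_h(\tau)-U,\quad s_h=s(y_h),\quad z_h=W_{h+1}-1,\quad e_h=h-1-W_h^+,\quad\lambda_h=e_{h+1}-e_h.$$

Here $\underline u=0$. Whenever $h<i$ and $z_h>0$, Lemma 2 gives a probability vector $\pi^h$ on $[h]$ and a number $S_h>1$ with
$$z_h\le\sum_\ell\pi^h_\ell W^+_\ell,\qquad\sum_\ell\pi^h_\ell y_\ell\ge\frac{z_h-U}{S_h}\ge-U.\tag{4}$$

The first inequality gives $0=e_1\le e_2\le\dots\le e_i$. Our assumption reads
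$$(n-i)+e_i+U<\kappa.\tag{5}$$
So $i\to\infty$ and $W_i\to\infty$, and Lemma 2(b) gives $S_h\to1$ for each fixed $h$. The status-quo action has an index $q$ with $e_q=q-1$, so $q\le\kappa$. Since $y_q\ge-U$, we have $s_q\le U$.

For $\kappa<h<i$, inequalities (5) and (4) give
$$z_h-U>h-1-\kappa,\qquad(1-\pi^h_h)(1-\lambda_{h-1})\le\lambda_h.\tag{6}$$

Pass to a diagonal subsequence on which $q$ is constant, $U$ and each $e_h$ converge, and each $s_h$ converges in $[0,\infty]$. Let $I=\{h:s_h\to\infty\}$. Note that $q\notin I$.

*Step 1: $|I|\ge\kappa$.* Suppose not. In this step we work with limit values. We have $\sum_h\lambda_h\le\kappa$, so $\lambda_h\to0$ as $h\to\infty$. Let $M_h=\max\{s_\ell:\ell\le h,\ \ell\notin I\}$.

For large $h$, (6) bounds $1-\pi_h^h$ by $2\lambda_h\le\frac12$. Applying (3) with $A=I\cup\{h\}$ and passing to the limit gives
$$z_h-U+\tfrac12s_h\le2C\lambda_hM_{h-1}.$$
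So $s_h\le M_{h-1}$ for large $h$, and $M_h$ is eventually constant. Then $z_h-U$ is bounded, contradicting (6).

*Step 2: $U\to0$.* Let $A$ consist of the $\kappa$ smallest elements of $I$, and let $h^*=\max A$. Since $q\le\kappa$ and $q\notin A$, we have $h^*>q$.

For $h\le h^*$ with $z_h>0$, inequality (3) with $d=-U$ shows that $\pi^h$ puts weight $o(1)$ on $A$. By (4), for all $h\le h^*$,
$$W^+_{h+1}\le1+\max\{W^+_\ell:\ell\in[h]\setminus A\}+o(1),$$
where an empty maximum is zero. Since $W_q=0$, induction gives
$$W^+_{h+1}\le1+|[h]\setminus(A\cup\{q\})|+o(1).$$
At $h=h^*$, this says $e_{h^*+1}\ge\kappa-o(1)$. Now (5) gives $U\to0$.

*Step 3: at least $\kappa$ elements of $I$ lie in $[\kappa+2]$.* Apply (3) to $\pi^{\kappa+1}$ with $A=[\kappa+1]\setminus\{q\}$. Together with (6), this gives
$$0<z_{\kappa+1}-U\le C\,S_{\kappa+1}U.$$
Hence $U>0$, $W_{\kappa+2}\le1+O(U)$ and $e_{\kappa+2}\ge\kappa-O(U)$. By (5), both $\lambda_{\kappa+2}$ and $\lambda_{\kappa+3}$ tend to zero. By (6), $\pi^{\kappa+3}_{\kappa+3}\to1$.

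If $|I\cap[\kappa+2]|<\kappa$, apply (3) to $\pi^{\kappa+3}$ with $A=(I\cap[\kappa+2])\cup\{\kappa+3\}$ and $d=(z_{\kappa+3}-U)/S_{\kappa+3}$. The left side is at least $2-o(1)$ and the right side is $o(1)$, which is impossible.

*Step 4: the contradiction.* By Step 3, the set $[\kappa+2]\setminus(I\cup\{q\})$ has at most one element. Call it $b$, and put $b=\kappa+2$ if there is none.

We claim that $W_b^+\le1+o(U)$. This is clear unless $b\ge2$ and $z_{b-1}>0$. In that case $q<b$, and (3) with $A=[b-1]\setminus\{q\}\subseteq I$ and $d=-U$ gives
$$\sum_{\ell\in A}\pi^{b-1}_\ell s_\ell\le2CU.$$
So $\pi^{b-1}$ puts weight $o(U)$ on $A$. Then (4) gives $z_{b-1}=o(U)$, proving the claim.

If $b=\kappa+2$, then (4) gives $z_{\kappa+2}\le W_b^+\le1+o(U)$.

If $b<\kappa+2$, then $s_b$ is bounded. By (3), $\pi^{\kappa+2}$ puts weight $o(1)$ on the $\kappa$ actions in $[\kappa+2]\setminus\{b,q\}$. Each of them has welfare at most $1+O(U)$, so (4) again gives $z_{\kappa+2}\le1+o(U)$.

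Both cases contradict (6), which gives $z_{\kappa+2}>1+U$. ∎
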